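\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Construction of extremal $N$th-order rogue waves for the Hirota equation by means of trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We put the determinant rogue waves of the Hirota equation in one-to-one correspondence with sphere-valued trigonometric polynomials. This yields sharp derivative bounds for every order $N$ and all parameters. The greatest slope is $(2N+1)\cot\frac{\pi}{4N+2}$. The waves attaining it are found explicitly, and for $N\ge2$ they are not the highest ones. We also determine the greatest slope at each height, the greatest time derivative for each value of the third-order dispersion, and the greatest slope of finite-gap solutions with an arbitrary spectrum.
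\end{abstract}

\end{frontmatter}

\section{Introduction}

Rogue waves in water and in optical fibres are commonly modelled by the Peregrine solution \cite{pe} of the focusing nonlinear Schr\"odinger equation (NLSE) and by its higher-order analogues. These have been constructed by Darboux transformations \cite{aas,gll}, by the bilinear method \cite{oy} and recently by a three-term recurrence \cite{co}. Their patterns for large parameters \cite{yy} and their limit for large order \cite{blm} have been described. Their height is also understood: the fundamental wave of order $N$ reaches $2N+1$ times the background \cite{wywh}. More generally, Bertola and Tovbis \cite{bt} and Wright \cite{w1} proved that the greatest amplitude of a finite-gap solution is the sum of the imaginary parts of its branch points in the upper half-plane. Wright has since treated the modified KdV equation \cite{w2}.

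The Hirota equation adds third-order dispersion and a nonlinear steepening term to the NLSE. Its rogue waves were obtained by Darboux transformations in \cite{asa,lwwh}, and Mu and Qin \cite{mq} gave a determinant formula of arbitrary order. These formulas produce a wave from its parameters, but they do not show which local shapes can occur. How steep can a rogue wave of order $N$ be, how fast can it change, and which parameters give the extreme wave? To our knowledge, sharp results of this kind have been available only for the amplitude. We answer these questions by characterizing the local data of the waves of \cite{mq}, and we extend the answer for the slope to all finite-gap solutions.

Several of our tools are known. The degenerate spectral curves of rogue waves appear in \cite{sm}. Factorization into elementary Darboux matrices is classical \cite{ms,tu}. The completion of a bounded polynomial to a unitary matrix is borrowed from quantum signal processing \cite{lyc,ha}, and Lemma 2 below is the interpolation argument of Chebyshev and Markov \cite{ri}.

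\section{General rogue wave solutions and trigonometric polynomials}

For real $v$, the Hirota equation reads
\begin{equation}\label{hir}
i\phi_t+\phi_{xx}+2|\phi|^2\phi+iv\phi_{xxx}+6iv|\phi|^2\phi_x=0 .
\end{equation}
Below, $[z^k]$ extracts a Taylor coefficient, and a bar on a polynomial or series conjugates its coefficients. Collect the parameters in $A(z)=\sum_k a_kz^k$, with $a_0\neq0$, and put
\begin{equation}\label{det}
\phi_N=e^{2it}\frac{\tau_1}{\tau_0},\qquad
\tau_\nu=\det_{1\le j,k\le N}\big(m^{(\nu)}_{2j-1,2k-1}\big),
\end{equation}
where
\begin{align*}
m^{(\nu)}_{jk}&=[z^jw^k]\,\frac{A(z)\bar A(w)\,e^{\nu(z-w)+E(z)+\bar E(w)}}{e^z+e^w},\\
E(z)&=(e^z-1)x+\big[i(e^{2z}-1)-v(e^{3z}+3e^z-4)\big]t .
\end{align*}
This is the formula of \cite{mq}: with $p=e^z$, the operator $p\partial_p+\xi+\nu$ used there is $\partial_z$ conjugated by $e^{E+\nu z}$. By a \emph{rogue wave of order $N$} we mean $\phi_N$ times a constant phase. Order $0$ is the plane wave.

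Let
\[
U=\begin{pmatrix}\kappa&\phi\\-\bar\phi&-\kappa\end{pmatrix},\qquad \sigma_3=\mathrm{diag}(1,-1).
\]
There is a unique formal series $R=\sigma_3+R_1\kappa^{-1}+\cdots$ with $R_x=[U,R]$ and $R^2=I$. Equation (\ref{hir}) has the Lax pair $y_x=Uy$, $y_t=Vy$, where $V$ is the polynomial part of $(2i\kappa^2-4v\kappa^3)R$. The $(1,2)$ entry of $R$ is $\sum_{m\ge0}2^{-m}K_m\kappa^{-m-1}$, where
\[
K_0=\phi,\quad K_1=\phi_x,\quad K_2=\phi_{xx}+2|\phi|^2\phi,\quad K_3=\phi_{xxx}+6|\phi|^2\phi_x,\ \dots
\]
are the vector fields of the NLSE hierarchy \cite{fnr,gh}. Each $K_m$ is $\partial_x^m\phi$ plus terms with lower derivatives. We encode the local shape of $\phi$ in the series
\[
G=\sum_{k\ge1}G_k\mu^k:=\sum_{m\ge0}\Big(\frac i2\Big)^mK_m\,\mu^{m+1},\qquad \mu=\tan\theta .
\]
In particular,
\begin{equation}\label{lin}
\phi=G_1,\qquad i\phi_x=2G_2,\qquad i\phi_t=4G_3+8vG_4 .
\end{equation}

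\begin{theorem}
Let $n=2N+1$ and let $\mathcal T_n$ be the span of $e^{\pm i\theta},e^{\pm3i\theta},\dots,e^{\pm in\theta}$. Fix a point $(x,t)$.

(a) The map $\phi\mapsto G$ is a bijection from the rogue waves of order at most $N$ onto the set of $G\in\mathcal T_n$ such that $G(0)=0$ and $F^2+|G|^2=1$ for some real $F\in\mathcal T_n$.

(b) The real parts of these $G$ are exactly the real $H\in\mathcal T_n$ with $H(0)=0$ and $|H|\le1$.
\end{theorem}

By (\ref{lin}) and part (b), maximizing $|\phi_x|$ or $|\phi_t|$ over the determinants (\ref{det}) is a linear problem on a convex set.

It is useful to have the same objects for a general spectrum. Put $\kappa=-i\lambda$ and $\lambda=1/\mu$. Let $P(\lambda)$ be monic of degree $2n$ and positive on $\mathbb R$, with $\sqrt P\sim\lambda^n$ as $\lambda\to+\infty$. We say that a solution has \emph{spectral polynomial} $P$ if $\sqrt P\,R$ is a polynomial in $\lambda$. Since $R$ is traceless and Hermitian for real $\lambda$, this means
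\begin{equation}\label{pair}
\sqrt P\,R=\begin{pmatrix}f&ig\\-i\bar g&-f\end{pmatrix},\qquad f^2+g\bar g=P,\qquad G=\frac g{\sqrt P},
\end{equation}
where $f$ is real and monic of degree $n$, and $\deg g<n$. Any such pair of polynomials with $f^2+g\bar g=P$ is called \emph{admissible}. For $P=(\lambda^2+1)^n$ we have $G=\sin^n\theta\,g(\cot\theta)$, so the admissible pairs give precisely the set in Theorem 1(a).

To prove the theorem we need the Darboux form of (\ref{det}). Put $\kappa=\cosh z$ and
\begin{gather*}
\Theta(z)=\big[x+(2i\kappa-v(4\kappa^2+2))t\big]\sinh z,\\
Y(z)=A(z)e^{\Theta(z)}\begin{pmatrix}e^{it}\\-e^{-it-z}\end{pmatrix},\qquad
y(\kappa)=\frac{Y(z)-Y(-z)}{2\sinh z}.
\end{gather*}
Here $\Theta$ is the odd part of $E$. The vector $y$ is holomorphic near $\kappa=1$ and solves the Lax pair of $\phi^{[0]}=e^{2it}$. Its components are the unique even functions of $z$ with
\begin{equation}\label{Ay}
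Ae^{\Theta}=e^{z-it}y^{(1)}+e^{it}y^{(2)} .
\end{equation}
Thus $y(1)\ne0$. Starting from $y_0=y$, define
\begin{equation}\label{rec}
S_k=\frac{2y_{k-1}y_{k-1}^\dagger}{|y_{k-1}|^2}\bigg|_{\kappa=1}-I
=\begin{pmatrix}c_k&d_k\\ \bar d_k&-c_k\end{pmatrix},\qquad
y_k=\frac{\kappa-S_k}{\kappa-1}\,y_{k-1}.
\end{equation}
Then $c_k^2+|d_k|^2=1$, the vector $y_k$ is holomorphic at $\kappa=1$, and
\begin{equation}\label{inv}
(\kappa+S_k)y_k=(\kappa+1)y_{k-1},
\end{equation}
so $y_k(1)\neq0$. Conversely, suppose that traceless Hermitian involutions $S_k$ and holomorphic vectors $y_k$ satisfy (\ref{inv}), with $y_0(1)\ne0$. Then they satisfy (\ref{rec}), because $y_{k-1}(1)$ is a nonzero vector in the range of $I+S_k$.

Each $\kappa-S_k$ is an elementary Darboux matrix \cite{ms,gll}. It therefore produces a smooth solution $\phi^{[k]}$ of (\ref{hir}), with $R^{[k]}(\kappa-S_k)=(\kappa-S_k)R^{[k-1]}$. The coefficients of $\kappa^0$ and $\kappa^{-1}$ give
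\begin{equation}\label{step}
\phi^{[k]}=\phi^{[k-1]}+2d_k,\qquad
\phi^{[k]}_x=\phi^{[k-1]}_x-2c_k\big(\phi^{[k]}+\phi^{[k-1]}\big).
\end{equation}
Write $D=(\kappa-S_N)\cdots(\kappa-S_1)$ and $\tilde D=(\kappa+S_1)\cdots(\kappa+S_N)$. The next identity is of a standard type. We include a proof because \cite{mq} relies on symbolic checks.

\begin{lemma}
$\tau_0\neq0$ and $\phi^{[N]}=(-1)^N\phi_N$.
\end{lemma}

\begin{proof}
We have $\tilde Dy_N=(\kappa+1)^Ny$ and $\det\tilde D=(\kappa^2-1)^N$. So the columns of $\tilde D$ are scalar multiples of $y$ modulo $(\kappa-1)^N$. Since $D(\kappa)=(-1)^N\tilde D(-\bar\kappa)^\dagger$, the rows of $D$ are multiples of $\bar y(-\kappa)^T$ modulo $(\kappa+1)^N$. Taking the principal part at $\kappa=-1$, we find column vectors $X_k$ with
\[
\frac{D(\kappa)}{(\kappa+1)^N}=I-\sum_{k=0}^{N-1}X_k\,[(\kappa'-1)^k]\frac{\bar y(\kappa')^T}{\kappa+\kappa'} .
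\]
The relation $Dy=O((\kappa-1)^N)$ becomes $\sum_k\Gamma_{jk}X_k=[(\kappa-1)^j]y$, where
\[
\Gamma_{jk}=[(\kappa-1)^j(\kappa'-1)^k]\frac{\bar y(\kappa')^Ty(\kappa)}{\kappa+\kappa'},\qquad 0\le j,k<N .
\]
The matrix $\Gamma$ is positive definite, because $(\kappa+\kappa')^{-1}=\int_0^\infty e^{-(\kappa+\kappa')s}ds$ and $y(1)\ne0$. Let $\mathbf a$ and $\mathbf b$ be the columns of the first $N$ Taylor coefficients of $y^{(1)}$ and $y^{(2)}$. The coefficient of $\kappa^{-1}$ above gives $\sum_kd_k=\mathbf b^\dagger\Gamma^{-1}\mathbf a$. Hence
\[
\phi^{[N]}=e^{2it}\det(\Gamma+2e^{-2it}\mathbf a\mathbf b^\dagger)/\det\Gamma .
\]

Replace $y,\bar y$ by $Y(z),\bar Y(w)$ in the generating functions of these two matrices, and put $p=e^z$, $q=e^w$. Apart from the common factor $A\bar Ae^{\Theta+\bar\Theta}$, the denominator and the numerator give
\[
\frac2{p+q}\qquad\text{and}\qquad\frac2{p+q}-\frac2q=-\frac pq\,\frac2{p+q}.
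\]
To return to $y$ one takes odd parts and divides by $\sinh z\sinh w$. This division, the even factor $e^{E-\Theta}$, and the change from $\kappa-1$ to $z^2$ act on both matrices by the same invertible triangular operations. So $\tau_0\ne0$, and the ratio of determinants is $(-1)^N\tau_1/\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
A translation only changes $A$ and the constant phase, so let $x=t=0$. The plane wave has $R^{[0]}=U^{[0]}/\sqrt{\kappa^2-1}$. Hence
\[
R^{[N]}=\frac{L}{(\kappa^2-1)^{n/2}},\qquad L=DU^{[0]}\tilde D .
\]
So every rogue wave of order at most $N$ has spectral polynomial $(\lambda^2+1)^n$. The map in (a) is injective, since $G$ and (\ref{hir}) determine all derivatives of the real analytic function $\phi$ at the origin.

Conversely, an admissible pair defines a traceless matrix polynomial with
\begin{equation}\label{L}
L=\sigma_3\kappa^n+\cdots,\qquad L^2=(\kappa^2-1)^nI,\qquad L(-\bar\kappa)^\dagger=-L(\kappa).
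\end{equation}
If $L(1)=0$, then $L(-1)=0$, and we divide by $\kappa^2-1$ and lower $N$. So assume $L(1)\ne0$.

If $n\ge3$, take an orthonormal basis whose first vector spans the range of the nilpotent matrix $L(1)$. In this basis $L_{11}(1)=L_{21}(1)=0$ and $L_{12}(1)\ne0$. From $L_{11}^2+L_{12}L_{21}=(\kappa^2-1)^n$ we see that $(\kappa-1)^2$ divides $L_{21}$. By the symmetry in (\ref{L}), $(\kappa+1)^2$ divides $L_{12}$ and $\kappa^2-1$ divides $L_{11}$. With $S_N=\mathrm{diag}(-1,1)$ in this basis, the matrix
\[
L'=\frac{(\kappa+S_N)L(\kappa-S_N)}{(\kappa^2-1)^2}
=\begin{pmatrix}L_{11}/(\kappa^2-1)&L_{12}/(\kappa+1)^2\\ L_{21}/(\kappa-1)^2&-L_{11}/(\kappa^2-1)\end{pmatrix}
\]
is a polynomial. It satisfies (\ref{L}) with $n-2$ in place of $n$, and $L'(1)\ne0$.

After $N$ such steps we reach a matrix $U$ with $|\phi|=1$. Multiplying $G$ by a constant phase, we obtain $L=DU^{[0]}\tilde D$. Choose a constant vector $\mathbf e$ with $L(1)\mathbf e\neq0$, and set
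\[
y=\frac{\tilde D\mathbf e}{(\kappa+1)^N},\qquad A(z)=e^zy^{(1)}(\cosh z)+y^{(2)}(\cosh z).
\]
The vector $U^{[0]}(1)y(1)=a_0(1,-1)^T$ is nonzero, so $a_0\ne0$. By (\ref{Ay}) and (\ref{inv}), this $A$ reproduces the matrices $S_k$. This proves (a).

We prove (b) for any $P$. Clearly $(\mathrm{Re}\,g)^2\le P$ on $\mathbb R$. Conversely, let $h$ be a real polynomial with $\deg h<n$ and $h^2\le P$. The monic nonnegative polynomial $P-h^2$ equals $W\bar W$ for some monic $W$ of degree $n$. Then $f=\mathrm{Re}\,W$ and $g=h+i\,\mathrm{Im}\,W$ form an admissible pair.
\end{proof}

\section{Extreme dynamics of rogue waves}

We now state the sharp bounds, prove them, and specialize them to low orders. In Theorems 2 and 3,
\[
N\ge1,\qquad n=2N+1,\qquad \delta_0=\frac\pi{2n},\qquad C=\cot\delta_0,
\]
and maxima are taken over all $(x,t)$ and all rogue waves of order $N$.

\begin{theorem}
For $0<\delta<\pi/n$, every rogue wave of order $N$ satisfies
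\begin{equation}\label{BS}
|\phi_x|+|\phi|^2\cot n\delta\le n\cot\delta .
\end{equation}
Equality holds at the origin, with $|\phi|=\sin n\delta/\sin\delta$, for the parameters
\begin{equation}\label{Ad}
A_{\pm\delta}(z)=e^{z/2}\left(\frac{1\pm\tan\delta\,\sinh z}{1\mp\tan\delta\,\sinh z}\right)^{1/4}.
\end{equation}
In particular,
\[
\max|\phi_x|=(2N+1)\cot\frac{\pi}{4N+2}.
\]
Up to translation and phase, only the waves with $A=A_{\pm\delta_0}$ attain this slope. For $N\ge2$ they nowhere reach the height $2N+1$.
\end{theorem}

The ratio $\sin n\delta/\sin\delta$ takes every value in $(0,n)$, so (\ref{BS}) gives the exact greatest slope at each such height. The familiar bound $|\phi|\le2N+1$ is its limit as $\delta\to0$.

\begin{theorem}
(a) For every real $v$ we have $\max|\phi_t|=\max_{0\le\sigma\le1}M(\sigma)$, where
\begin{align*}
M(\sigma)={}&\tfrac23n\sigma\big[3+3C^2-(3C^2+1-n^2)\sigma^2\big]\\
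&+|v|\,nC(1-\sigma^2)\big[3+C^2-(5C^2+3-2n^2)\sigma^2\big].
\end{align*}
If $|v|\le\frac12\tan\delta_0$, this equals $\frac23n(n^2+2)$, the value at the crest of the highest wave. If $|v|>\frac12\tan\delta_0$, it is strictly larger.

(b) For every $m\ge0$ we have $\max|K_m|=2^m\big|[\mu^{m+1}]H\big|$. Here $H=\sin n\theta$ for even $m$, $H=T_n(\cos\delta_0\cos\theta)$ for odd $m$, and $T_n$ is the Chebyshev polynomial.
\end{theorem}

If $P$ has simple zeros, the solutions with spectral polynomial $P$ are the finite-gap solutions with those branch points. Multiple zeros cover multi-solitons, breathers and rogue waves on finite-gap backgrounds.

\begin{theorem}
Let $P=\prod_{j=1}^n\big((\lambda-\xi_j)^2+\eta_j^2\big)$, with any $n\ge2$, real $\xi_j$ and $\eta_j>0$. Over all solutions of (\ref{hir}) with spectral polynomial $P$,
\[
\max|\phi_x|=\min\Big\{\sum_{j=1}^n\big(\eta_j^2\cot\alpha_j+\xi_j^2\tan\alpha_j\big):\ \alpha_j>0,\ \sum_{j=1}^n\alpha_j\le\frac\pi2\Big\}.
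\]
\end{theorem}

For sharpness in Theorem 4 we use the standard fact that every admissible pair occurs at the origin for some global solution. Indeed, $R_x=[U,R]$ and $R_t=[V,R]$ are commuting polynomial differential equations for the coefficients of $f$ and $g$ \cite{fnr,gh}, and they preserve the compact set of admissible pairs.

\begin{lemma}
Let $\ell(G)$ be a finite real linear combination of the $G_k$. Let $h$ be a real polynomial with $\deg h<n$ and $h^2\le P$ on $\mathbb R$. Let $Z$ be monic of degree $n$ or $n-1$, with only simple real zeros $s_k$, at which $h^2=P$. If $\deg Z=n-1$, assume $\ell(Z/\sqrt P)=0$. Put
\[
q(s)=\ell\Big(\frac{Z}{\sqrt P}\,\frac{\mu}{1-s\mu}\Big).
\]
If the numbers $h(s_k)q(s_k)/Z'(s_k)$ are all nonnegative or all nonpositive, then the maximum of $|\ell(G)|$ over admissible pairs is $|\ell(h/\sqrt P)|$. If in addition none of them vanishes, every maximizer satisfies $g(s_k)=c\,h(s_k)$ for one constant $c$ with $|c|=1$.
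\end{lemma}

\begin{proof}
Lagrange interpolation gives $\ell(g/\sqrt P)=\sum_kg(s_k)q(s_k)/Z'(s_k)$, and $|g(s_k)|\le|h(s_k)|$ by (\ref{pair}). This yields the bound and the equality condition. The bound is attained because $h=\mathrm{Re}\,g$ for some admissible pair, as shown in the proof of Theorem 1(b).
\end{proof}

When $h$ alternates in sign at the nodes $s_k$, it suffices to check that the $q(s_k)$ have one sign. For rogue waves we use two such choices of $H=h/\sqrt P$.

\emph{Choice I.} Take $H=\sin n\theta$ and $Z/\sqrt P=\cos n\theta$. The $n$ nodes $\cot((2k-1)\delta_0)$ lie in $[-C,C]$.

\emph{Choice II.} For $0\le\sigma\le1$ take
\[
H_\sigma=T_n(\cos\delta_0\cos\theta+\sigma\sin\delta_0\sin\theta),\qquad
\frac Z{\sqrt P}=\omega:=\frac1n\,\partial_\sigma H_\sigma=\mu+O(\mu^2).
\]
Then $H_\sigma\in\mathcal T_n$, $H_\sigma(0)=0$, $|H_\sigma|\le1$ and $H_1=\sin n\theta$. As $\theta$ runs over $(0,\pi)$, the argument of $T_n$ takes the values $\cos2k\delta_0$, $1\le k\le n-1$, once each and in this order. These points give the $n-1$ zeros of $Z$, and $H_\sigma=(-1)^k$ there.

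\begin{proof}[Proof of Theorem 2]
Let $\beta_1,\beta_2,\beta_3>0$ have sum $\pi$. Any triangle with sides $l_1,l_2,l_3$ satisfies the Neuberg--Pedoe inequality \cite{ped}
\begin{equation}\label{NP}
4\,\mathrm{Area}\le l_1^2\cot\beta_1+l_2^2\cot\beta_2+l_3^2\cot\beta_3 .
\end{equation}
Indeed, let $\gamma$ be the angle between the first two sides. The cosine rule and the arithmetic-geometric mean inequality bound the right side below by $2l_1l_2(1-\cos\gamma\cos\beta_3)/\sin\beta_3\ge2l_1l_2\sin\gamma$.

Write $u=\phi^{[k]}$, $u'=\phi^{[k-1]}$ and $\beta=(2k-1)\delta$. By (\ref{step}), the quadrilateral in $\mathbb C\times\mathbb R$ with vertices
\[
(-u',0),\quad(u',0),\quad(u,2c_k),\quad(-u,2c_k)
\]
has sides $2|u'|,2,2|u|,2$. A diagonal, of length $l$, cuts it into two triangles with bases $2|u'|$ and $2|u|$ and altitudes at least $2|c_k|$. Apply (\ref{NP}) to the sides $(2|u'|,2,l)$ with angles $(\beta,\delta,\pi-\beta-\delta)$. Apply it also to the sides $(l,2,2|u|)$ with angles $(\beta+\delta,\delta,\pi-\beta-2\delta)$. The terms with $l$ cancel in the sum, which gives
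\[
2|c_k|(|u|+|u'|)\le2\cot\delta+|u'|^2\cot((2k-1)\delta)-|u|^2\cot((2k+1)\delta).
\]
Summing over $k$ and using (\ref{step}), we obtain (\ref{BS}).

For equality, write $a=\cos\delta$, $b=\sin\delta$, $w=\sqrt{1-b^2\kappa^2}$, and put
\[
\Omega=\begin{pmatrix}a&b\\-b&a\end{pmatrix},\quad
S_k=\begin{pmatrix}\sin2k\delta&\cos2k\delta\\ \cos2k\delta&-\sin2k\delta\end{pmatrix},\quad
y=\begin{pmatrix}a+b\kappa\\w-b\end{pmatrix}.
\]
Multiplication shows that $S_k=\Omega^kS_0\Omega^{-k}$ and $\Omega(\kappa+S_0)y=(a\kappa+w)y$. So the vectors $y_k=\big(\frac{\kappa+1}{a\kappa+w}\big)^k\Omega^ky$ satisfy (\ref{inv}). By (\ref{Ay}), these $S_k$ occur at the origin for
\[
A=e^z(a+b\sinh z)+w=w\,(A_\delta+A_\delta^{-1})\,A_\delta .
\]
The factor in front of $A_\delta$ is even and nonzero at $z=0$. It only rescales $y$ and can be dropped. Summing (\ref{step}) gives
\[
\phi^{[N]}=\frac{\sin n\delta}{\sin\delta},\qquad
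-\phi^{[N]}_x=4\cot\delta\sum_{k=1}^N\sin^22k\delta=n\cot\delta-\frac{\sin n\delta\cos n\delta}{\sin^2\delta}.
\]
This is equality in (\ref{BS}). Replacing $\delta$ by $-\delta$ keeps the value and reverses the slope. The choice $\delta=\delta_0$ gives $\max|\phi_x|=nC$.

For uniqueness, apply Lemma 2 to $\ell=G_2$ and Choice II with $\sigma=0$. Here $\omega$ is odd in $\mu$, so $\ell(\omega)=0$, and $q=1$. Up to a phase, a maximizer therefore has $g=h+cZ$ with $c\in\mathbb C$. The identity $n^2(1-T_n(X)^2)=(1-X^2)T_n'(X)^2$ gives $P-h^2=(\lambda^2+1+C^2)Z^2$. Hence
\[
f^2=(\lambda^2+1+C^2-|c|^2)Z^2-2(\mathrm{Re}\,c)\,hZ .
\]
The zeros of $Z$ are simple and $h\neq0$ there, so $\mathrm{Re}\,c=0$. The quadratic factor must then be a square, so $c=\pm i\sqrt{1+C^2}$. By Theorem 1 there are at most two maximizers at the origin, up to phase. The waves $A_{\pm\delta_0}$ are two such maximizers.

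Finally, suppose that one of them has $|\phi|=n$ at $(x,t)$. By (\ref{step}), all $d_k$ equal $e^{2it}$ there. Then $Dy=O((\kappa-1)^N)$ gives $e^{-it}y^{(1)}=e^{it}y^{(2)}+O(z^{2N})$. Taking the odd part of the logarithm of (\ref{Ay}), we find
\[
\pm\tfrac12\,\mathrm{artanh}(\tan\delta_0\sinh z)+\Theta(z)=O(z^{2N}).
\]
The coefficient of $z$ forces $t=0$ and $x=\mp\frac12\tan\delta_0$. The coefficient of $z^3$ is then $\pm\frac16\tan^3\delta_0\ne0$, which is impossible for $N\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
(a) The set in Theorem 1(a) is invariant under $\theta\to-\theta$. By (\ref{lin}) we may therefore maximize $|\ell|$, where $\ell=-4G_3+8|v|G_4$. The extremal $H$ found below contain the harmonic $e^{in\theta}$, so the corresponding waves have order exactly $N$.

Write $H_\sigma=\sin n\chi$ with $\chi(0)=0$, and put $\epsilon=1-\sigma^2$. Then
\[
\frac{d\chi}{d\mu}=\frac{\sigma-C\mu}{(1+\mu^2)\sqrt{1-2C\sigma\mu+(1+C^2-\sigma^2)\mu^2}},
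\]
and expansion gives
\begin{align*}
H_\sigma={}&n\sigma\mu-\tfrac12nC\epsilon\mu^2-\tfrac16n\sigma\big[3+3C^2-(3C^2+1-n^2)\sigma^2\big]\mu^3\\
&+\tfrac18nC\epsilon\big[3+C^2-(5C^2+3-2n^2)\sigma^2\big]\mu^4+O(\mu^5).
\end{align*}
Thus $M(\sigma)=\ell(H_\sigma)$, and $\max|\phi_t|\ge\max M$ by Theorem 1(b). Note that $\Delta:=n^2-2C^2>0$, since $C<2n/\pi$.

Let $2|v|C\le1$. Choice I gives $q(s)=2(n^2-2s^2)(1-2|v|s)\ge0$ on $[-C,C]$. By Lemma 2 the maximum is $M(1)=\frac23n(n^2+2)$. It is attained by $G=\sin n\theta$, for which $\phi=n$.

Now let $2|v|C>1$. Then $M'(0)>0$ and $M'(1)=2n\Delta(1-2|v|C)<0$. So $M$ has its maximum at some $\sigma\in(0,1)$, where $M(\sigma)>M(1)$ and $\ell(\omega)=M'(\sigma)/n=0$. We apply Lemma 2 to Choice II with this $\sigma$. We have $\omega=\mu+C\sigma\mu^2+\omega_2\mu^3+\omega_3\mu^4+\cdots$, where
\[
-2\omega_2=(1+C^2)\epsilon+\Delta\sigma^2,\qquad
-2\omega_3=C\sigma\big[(3+3C^2-n^2)\epsilon+\Delta\sigma^2\big].
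\]
Put $r=1/(2|v|C)$. The condition $\ell(\omega)=0$ says that $Cr=\omega_3/\omega_2$. Moreover,
\[
3+3C^2-n^2=(1+C^2)(3-n^2\sin^2\delta_0),\qquad \tfrac94\le n^2\sin^2\delta_0<\tfrac{\pi^2}4<\tfrac52 .
\]
It follows that $\sigma/2\le r\le\sigma$. With $s=C\zeta$,
\begin{equation}\label{q}
q(s)=8|v|\big[C^2(\zeta+\sigma)(\zeta-r)+\omega_2\big].
\end{equation}

We claim that at every node $\zeta$ lies in the interval $\mathcal I=\{3\zeta^2+2\sigma\zeta\le1\}$. On $\mathcal I$ we have $3\zeta^2\le1+\sigma^2+\zeta^2$, that is,
\begin{equation}\label{zeta}
\zeta^2\le\tfrac12(1+\sigma^2).
\end{equation}
A node satisfies $(s\cos\delta_0+\sigma\sin\delta_0)^2\le(1+s^2)\cos^22\delta_0$. With $\gamma=4\cos^2\delta_0-1\ge2$, this reads
\[
\Phi(\zeta):=3\zeta^2+2\sigma\zeta-1+C^{-2}\big[\gamma+\sigma^2-(\gamma+1)\zeta^2\big]\le0 .
\]
The quadratic $\Phi$ has leading coefficient $\gamma>0$, and $\Phi(0)\le0$ because $\sin\delta_0\le\frac12$. By (\ref{zeta}), $\Phi\ge0$ at both ends of $\mathcal I$. Since $0$ is interior to $\mathcal I$, convexity proves the claim.

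On $\mathcal I$, inequality (\ref{zeta}) gives $(\zeta+\sigma)(\zeta-\sigma)\le\epsilon/2$, and also
\[
(\zeta+\sigma)(\zeta-\tfrac12\sigma)=\tfrac12(3\zeta^2+2\sigma\zeta+\zeta^2)/2-\tfrac12\sigma^2\le\tfrac12\epsilon .
\]
By linearity in $r$, the bracket in (\ref{q}) is at most $C^2\epsilon/2+\omega_2<0$ at every node. Lemma 2 now gives $\max|\phi_t|=M(\sigma)$.

(b) Take $\ell=G_{m+1}$. For even $m$ use Choice I. For odd $m$ use Choice II with $\sigma=0$, where $\ell(\omega)=0$ by parity. In both cases the nodes are symmetric about $0$, so
\[
q(s)=[\mu^{2\lfloor m/2\rfloor}]\ \frac{\prod_{s_j>0}(1-s_j^2\mu^2)}{(1+\mu^2)^{n/2}(1-s^2\mu^2)} .
\]
When $s$ is a node, the fraction is a series in $-\mu^2$ with positive coefficients. So the $q(s_k)$ have one sign, and Lemma 2 applies.
\end{proof}

\begin{proof}[Proof of Theorem 4]
The minimum, which we call $J$, is attained because $\cot\alpha\to\infty$ as $\alpha\to0$. At a minimizer there is a Lagrange multiplier $\rho^2\ge0$ with
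\[
\frac{\eta_j^2}{\sin^2\alpha_j}-\frac{\xi_j^2}{\cos^2\alpha_j}=\rho^2\quad(1\le j\le n),
\]
and $\alpha:=\sum_j\alpha_j$ equals $\pi/2$ if $\rho>0$. Put $\Lambda=\sqrt{\lambda^2+\rho^2}$ if $\rho>0$ and $\Lambda=\lambda$ if $\rho=0$. Define
\[
W=\prod_{j=1}^n\Big(\lambda\cos\alpha_j-\frac{\xi_j}{\cos\alpha_j}+i\Lambda\sin\alpha_j\Big).
\]
For real $\lambda$, the $j$th factor has squared modulus $(\lambda-\xi_j)^2+\eta_j^2$. So $W=\sqrt P\,e^{i\psi}$ with $\psi$ real and smooth. Using $\rho^2\sin\alpha_j\cos\alpha_j=\eta_j^2\cot\alpha_j-\xi_j^2\tan\alpha_j$, we find that as $\lambda\to+\infty$
\begin{equation}\label{psi}
\psi=\alpha+\mu\sum_j\xi_j\tan\alpha_j+\tfrac12J\mu^2+O(\mu^3).
\end{equation}
We apply Lemma 2 with $\ell=G_2$.

Suppose $\rho>0$. Then $h=\mathrm{Re}\,W$ is a polynomial of degree less than $n$, and $Z=\mathrm{Im}\,W/\Lambda$ is a monic polynomial of degree $n-1$. Every factor of $W$ stays in the upper half-plane. So $\psi$ goes from $\pi/2$ to $n\pi-\pi/2$ as $\lambda$ goes from $+\infty$ to $-\infty$. The points where $\psi=\pi,2\pi,\dots,(n-1)\pi$ are all the zeros of $Z$, and $h=\pm\sqrt P$ alternates there. Since $Z/\sqrt P=\mu+O(\mu^3)$, we have $\ell(Z/\sqrt P)=0$ and $q=1$. Therefore $\max|\phi_x|=2|\ell(\cos\psi)|=J$.

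Suppose $\rho=0$ and $\alpha<\pi/2$. Then $\xi_j\neq0$ and $\tan\alpha_j=\eta_j/|\xi_j|$. Define real polynomials $Z$ and $h$ by
\[
Z+ih=e^{-i\alpha}W=\prod_j(\lambda-\xi_j+i\eta_j\,\mathrm{sgn}\,\xi_j).
\]
Let $n_+$ and $n_-$ count the positive and negative $\xi_j$. At $\lambda=+\infty,0,-\infty$ the angle $\psi-\alpha$ equals $0$, $n_+\pi-\alpha$ and $(n_+-n_-)\pi$. So $Z=\sqrt P\cos(\psi-\alpha)$ has $n_+$ positive and $n_-$ negative zeros. These exhaust its degree, so they are simple, and each level is crossed once on its half-line. Thus $s_k\psi'(s_k)<0$. Now $Z/\sqrt P=1+O(\mu^2)$ gives $q(s)=s$, and
\[
h(s_k)q(s_k)/Z'(s_k)=-s_k/\psi'(s_k)>0 .
\]
By (\ref{psi}), $\max|\phi_x|=2|\ell(\sin(\psi-\alpha))|=J$.

The case $\rho=0$, $\alpha=\pi/2$ is a limit of the previous one, obtained by decreasing the $\eta_j$ slightly. The value $J=2\sum_j|\xi_j|\eta_j$ is continuous in this limit. So is the maximum of $\ell(h/\sqrt P)$ under the constraint $h^2\le P$, because the ratio of the two polynomials $P$ tends to $1$ uniformly on $\mathbb R$.
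\end{proof}

We close with the lowest orders. For $N=1$, eliminating $\delta$ from Theorem 2 gives
\[
|\phi_x|^2\le(1+|\phi|)^3(3-|\phi|),
\]
and the greatest slope is $3\sqrt3$. Here $M(\sigma)=2\sigma(12-\sigma^2)+18\sqrt3\,|v|(1-\sigma^2)$, so $\max|\phi_t|=22$ exactly when $v^2\le1/12$.

For $N=2$ and $N=3$ the greatest slopes are $5\cot\frac\pi{10}$ and $7\cot\frac\pi{14}$. A translation and an even factor bring (\ref{Ad}) to the normalization $a_0=1$, $a_1=a_2=a_4=0$ of \cite{mq}. With $b=\pm\tan\delta_0$, the steepest waves then have
\[
a_3=-\frac1{12}+\frac{b^3}6,\qquad a_5=-\frac1{240}+\frac{b^3}{12}+\frac{b^5}{10},
\]
and the greatest slope occurs at $x=(1+b)/2$, $t=0$. Setting $b=0$ instead returns the parameters of the highest waves in \cite{mq}.

For large $N$ the greatest slope is asymptotic to $8N^2/\pi$. The greatest time derivative is asymptotic to $16N^3/3$ when $v=0$, but to $128|v|N^4/\pi^3$ for every fixed $v\ne0$. Thus any third-order dispersion changes the exponent of this growth, although it leaves the greatest height and slope unchanged.

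\section{Conclusions}

The local data of the rogue waves (\ref{det}) of order at most $N$ are exactly the sphere-valued trigonometric polynomials of Theorem 1, and the proof recovers the parameters from these data. This gives the exact relation between height and slope, the steepest waves, and sharp bounds for the Hirota flow and for each flow of the NLSE hierarchy. The time derivative shows a transition at $|v|=\frac12\tan\frac{\pi}{4N+2}$. The same method gives the greatest slope for an arbitrary finite-gap spectrum. All results include the NLSE as the case $v=0$. We have not obtained the relation between height and slope for a general spectrum, and it is a natural next problem.

\end{document}
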